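\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Anomalous Dissipation and the $-2/15$ Law for the Unforced\\
Lagrangian averaged Navier-Stokes alpha model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anomalous dissipation is proved for the unforced Lagrangian averaged
Navier-Stokes alpha (LANS$-\alpha$) model on the three-dimensional torus,
at any fixed $\alpha>0$. We construct smooth solutions whose initial data
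converge strongly in the energy norm as the viscosity tends to zero, and
which dissipate all but an arbitrarily small fraction of their energy in a
fixed time. These solutions obey Holm's $-2/15$ law in time average, with a
strictly positive dissipation rate, at separations $\sqrt{\nu}\ll r\ll1$.
No statistical hypothesis is needed. All moments of their velocity
gradients of order greater than two diverge in the limit.
\end{abstract}

\section{Introduction}

\subsection*{The K\'arm\'an-Howarth (KH) theorem and the dissipation anomaly}

An exact law of turbulence has two ingredients. One is an identity for the
velocity correlations, such as that of von K\'arm\'an \& Howarth (1938).
The other is a hypothesis about the solutions: as the viscosity vanishes,
a range of separations opens across which energy is transferred at a rate
that stays positive. Kolmogorov (1941) obtained his $-4/5$ law by
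combining the two. If the dissipation rate tends to zero, the limiting law
says only that zero equals zero.

For the Navier-Stokes (NS) equations the first ingredient is well
understood. Nie \& Tanveer (1999), Duchon \& Robert (2000) and Eyink (2003)
replaced isotropy by an average over directions. Sufficient conditions for
an inertial range were given by Bedrossian et al.\ (2019), Hofmanov\'a et
al.\ (2023) and Novack (2023). The persistence of dissipation, known as
anomalous dissipation, is harder to establish. Bru\`e \& De Lellis (2023)
constructed examples for NS, and these have since been refined, for
instance by Cheskidov (2023) and Cheskidov \& Peng (2025). Their
constructions use a body force to drive the transfer to small scales.

\subsection*{Navier-Stokes alpha model}

Holm (2002) derived the KH theorem for homogeneous isotropic solutions of
the unforced LANS$-\alpha$ model. He then assumed an inertial range with
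dissipation rate $\overline{\varepsilon}$, and deduced that a third-order
defining scalar equals $-\frac{2}{15}\overline{\varepsilon}$ there.
Pietarila Graham et al.\ (2006, 2007, 2008) extended the theorem to related
models and compared its scaling predictions with simulations. For the
inviscid equations, Boutros \& Titi (2023) derived a local energy balance,
and Wang, Wei \& Ye (2023) stated local $4/3$ laws. Beekie \& Novack (2023)
constructed inviscid weak solutions that do not conserve energy. None of
these works shows that the dissipation rate of {\it viscous} solutions can
stay positive as $\nu\to0$ at fixed $\alpha$. Since the model is a
regularization, one might expect it to rule this out.

We prove that the dissipation rate can stay positive, without forcing, and
that the $-2/15$ law then holds with a nonzero right side. The statements
are Theorem \ref{main} and Corollary \ref{law}. The initial data converge
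strongly in the energy norm. This condition is essential, because energy
placed at the viscous scale from the start would be dissipated even by the
heat equation.

The energy is dissipated by a short wave that rides on a planar flow and
acts on it as an elastic tension. The task is to give this wave almost no
energy initially, and a fixed energy afterwards. We do so by replacing the
tension with a pair of nested shear laminates. The laminates exert nearly
the same mean stress, but they hold the energy in kinetic form at the two
ends of the time interval. The replacement is then iterated.

Several tools come from earlier work. Waves are amplified by the mechanism
of Orr (1907). Kelvin waves in the alpha model, and waves superposed on
waves in NS, were studied by Fabijonas \& Holm (2003, 2004). Nested
laminates are a familiar source of concentration in the calculus of
variations, see Conti, Faraco \& Maggi (2005). We treat the Lagrangian
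equations as an ordinary differential equation following Ebin \& Marsden
(1970) and, for the alpha model, Shkoller (1998).

\subsection*{The LANS$-\alpha$ model equations}

Fix $\alpha>0$ and $T>0$. Let $\TT=\mathbb{R}/2\pi\mathbb{Z}$. An integral
without limits denotes the mean over the spatial torus. We write
$(\nabla u)_{ij}=\partial_ju_i$ and $(\dv M)_i=\partial_kM_{ik}$. The model
on $\TT^3$ is
\begin{equation}\label{lans}
\partial_tv+B(u,v)+\nabla p=\nu\Delta v,\qquad v=Lu,\qquad \dv u=0,
\end{equation}
where $L=1-\alpha^2\Delta$ and $B(u,v)=u\cdot\nabla v+v_j\nabla u_j$. For
$\nu>0$, every smooth divergence-free datum has a unique global smooth
solution. See Foias, Holm \& Titi (2002) and Marsden \& Shkoller (2001). (A
nonzero mean is removed by a Galilean transformation.)

Put $(f,g)_\alpha=\int(f\cdot g+\alpha^2\nabla f:\nabla g)$, with norm
$\|\cdot\|_\alpha$. For divergence-free $u$ and $\phi$,
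\begin{equation}\label{B}
\int B(u,v)\cdot\phi=\int v\cdot(\phi\cdot\nabla u-u\cdot\nabla\phi).
\end{equation}
Hence the energy $E=\frac12\|u\|_\alpha^2$ obeys $dE/dt=-\varepsilon$,
where $\varepsilon=\nu\|\nabla u\|_\alpha^2$ is the dissipation rate.

\subsection*{The equations governing the correlations}

We first put Holm's theorem in a form that applies to a single solution.
Let $G=\nabla u$. For a separation $\ell$, write $f_\ell=f(\cdot+\ell)$,
$\delta f=f_\ell-f$ and $\mathcal{C}(\ell)=(u,u_\ell)_\alpha$. Then
$\partial_t\mathcal{C}=\mathcal{N}(\ell)+\mathcal{N}(-\ell)
+2\nu\Delta_\ell\mathcal{C}$, where (\ref{B}) and an integration by parts
give
\[
\mathcal{N}(\ell)=-\int B(u,v)\cdot u_\ell
=\dv_\ell\int u\,(u\cdot u_\ell+\alpha^2G:G_\ell)
+\alpha^2\int[G,G^T]:G_\ell .
\]
The cubic form $[M,M^T]:M$ vanishes identically. Polarizing it gives
$[G,G^T]:G_\ell+[G_\ell,G_\ell^T]:G=[\delta G,\delta G^T]:G$. Also,
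$\int u_\ell|f|^2$ and $\int u|f_\ell|^2$ are divergence-free in $\ell$ for
any field $f$. Therefore
\begin{equation}\label{khm}
\partial_t\mathcal{C}=\tfrac12\dv_\ell J
+\alpha^2\int[\delta G,\delta G^T]:G+2\nu\Delta_\ell\mathcal{C},
\qquad J=\int\delta u\,\big(|\delta u|^2+\alpha^2|\delta G|^2\big).
\end{equation}
With $\hat\ell=\ell/|\ell|$, define the scalars
\begin{align*}
Q(r)&=\avg_{|\ell|=r}\int(v\cdot\hat\ell)(u_\ell\cdot\hat\ell),\\
\Phi(r)&=\frac1r\avg_{|\ell|=r}J\cdot\hat\ell
+\frac{2\alpha^2}{3}\avg_{|\ell|\le r}\int[\delta G,\delta G^T]:G,
\qquad
\Theta(r)=\frac1{2r^5}\int_0^r\rho^4\Phi(\rho)\,d\rho .
\end{align*}
The divergence theorem, applied to the field $\int(v\cdot\ell)u_\ell$,
shows that
\begin{equation}\label{Q}
Q(r)=\frac13\avg_{|\ell|\le r}\mathcal{C}
=\frac23E-\frac16\avg_{|\ell|\le r}\|\delta u\|_\alpha^2 .
\end{equation}
Averaging (\ref{khm}) over the ball $|\ell|\le r$ now yields
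\begin{equation}\label{kh}
\partial_tQ=\frac1{r^4}\partial_r(r^5\Theta)
+\frac{2\nu}{r^4}\partial_r(r^4\partial_rQ).
\end{equation}
Multiply by $r^4$, integrate in $r$ and $t$, and use (\ref{Q}) on the left
side. In the viscous term,
$|\partial_rQ|\le\frac14\|u\|_\alpha\|\nabla u\|_\alpha$, so the energy
identity gives $2\nu\int_0^T|\partial_rQ|\,dt\le E(0)\sqrt{\nu T}$. We have
proved the following.

\begin{theorem}[KH theorem for a single solution]\label{KH}
Every smooth solution of (\ref{lans}) satisfies (\ref{kh}). For every
$r>0$,
\[
\Big|\int_0^T\Theta(r,t)\,dt+\frac2{15}\int_0^T\varepsilon\,dt\Big|
\le\frac1{30}\max_{t\in\{0,T\}}\,\sup_{|\ell|\le r}\|\delta u(t)\|_\alpha^2
+\frac{\sqrt{\nu T}}{r}\,E(0).
\]
\end{theorem}

\noindent{\bf Remark.} For isotropic statistics, (\ref{kh}) is Holm's
scalar equation, with $Q$ normalized as the longitudinal correlation. It
determines a bounded $\Theta$ uniquely. Thus $\Theta$ is the third-order
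scalar of his $-2/15$ law, including the sub-alpha stress term. The
averaging used above is standard for NS. The main work is to construct
solutions for which the error terms vanish and the dissipation does not.

\subsection*{A planar flow carrying a short wave}

Fix $\kappa>0$. Let $X(t,x)$, $0\le t\le T$, be a smooth family of
area-preserving diffeomorphisms of $\TT^2$, with $X-x$ periodic. We do not
require $X(0,x)=x$. Write $F=\nabla X$, with columns $F_1,F_2$, and
$U=\dot X\circ X^{-1}$. Given a smooth coefficient $\mu(x)>0$, a sign
$s=\pm1$ and an index $j\in\{1,2\}$, define a stored energy and a stress by
\begin{equation}\label{WS}
W=\tfrac12\mu e^{-2\kappa t}|F_j|^{2s},\qquad
S=s\mu e^{-2\kappa t}|F_j|^{2s-2}F_j\otimes F_j .
\end{equation}
We call $(X,\mu)$ a {\it planar flow of type $(s,j)$} if, for some pressure
$P$,
\begin{equation}\label{planar}
\partial_tLU+B(U,LU)+\nabla P=\dv(S\circ X^{-1}).
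\end{equation}
From now on,
\[
G=\dot FF^{-1},\qquad b=F_1,\qquad n=F^{-T}e_2=b^\perp ,
\]
so that $\dot b=Gb$, $\dot n=-G^Tn$ and $b\otimes b+n\otimes n=|b|^2I$.

Planar flows of type $(+1,1)$ are inviscid limits of (\ref{lans}). To see
this, set
\[
A=\frac{\sqrt2}{\alpha}\,e^{-\kappa t}(\sqrt\mu\,n)\circ X^{-1}.
\]
In Eulerian variables,
\begin{equation}\label{A}
\partial_tA+B(U,A)+\kappa A=0,\qquad \alpha^2|A|^2=4W,\qquad
S=2WI-\tfrac12\alpha^2A\otimes A .
\end{equation}
For a large integer $N$, take $\nu=\kappa/N^2$ and $\tilde u=(U,0)+w$,
where
\begin{equation}\label{w}
w=\big(N^{-1}A\cos Nx_3,\ -N^{-2}(\dv A)\sin Nx_3\big).
\end{equation}
This wave is divergence-free, and
\[
Lw=\big((\alpha^2NA+O(N^{-1}))\cos Nx_3,\
-(\alpha^2\dv A+O(N^{-2}))\sin Nx_3\big).
\]

Insert $\tilde u$ into (\ref{lans}). The terms linear in $w$ cancel at
order $N$, by the first relation in (\ref{A}). They leave $O(N^{-1})$ in
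the horizontal components and $O(1)$ in the vertical one. The quadratic
term is
\[
B(w,Lw)=\nabla\big(\tfrac12\alpha^2|A|^2\cos^2Nx_3\big)
+\alpha^2\big(A\cdot\nabla A\cos^2Nx_3+A\dv A\,\sin^2Nx_3,\ 0\big)
+O(N^{-1}).
\]
The $x_3$-mean of its second part is $\frac12\alpha^2\dv(A\otimes A)$. Up
to a gradient, this cancels the right side of (\ref{planar}). Modulo
gradients, the residual is therefore
\[
\mathcal{R}=\big(f\cos2Nx_3+O(N^{-1}),\ O(1)\big),
\]
with $f=f(t,x_1,x_2)$ smooth and independent of $N$.

Let $u$ solve (\ref{lans}) with $u(0)=\tilde u(0)$, and put
$\phi=u-\tilde u$. By uniqueness, $u$ keeps the symmetries of its datum. It
has period $2\pi/N$ in $x_3$, with even horizontal components and an odd
vertical component. Thus
\begin{equation}\label{poinc}
\|\phi_3\|_{L^2}\le N^{-1}\|\nabla\phi\|_{L^2}.
\end{equation}
Together with one integration by parts in $x_3$, this gives
$|\int\mathcal{R}\cdot\phi|\le CN^{-1}\|\phi\|_\alpha$. Since
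$\int B(\phi,Lu)\cdot\phi=0$ by (\ref{B}),
\[
\frac12\frac{d}{dt}\|\phi\|_\alpha^2+\nu\|\nabla\phi\|_\alpha^2
=(\phi,\tilde u\cdot\nabla\phi)_\alpha
-(\phi,\phi\cdot\nabla\tilde u)_\alpha-\int\mathcal{R}\cdot\phi .
\]
The first term on the right equals
$\alpha^2\int\partial_k\phi\cdot(\partial_k\tilde u\cdot\nabla\phi)$. The
fields $\nabla\tilde u$, $\partial_1\nabla\tilde u$,
$\partial_2\nabla\tilde u$ and $N^{-1}\partial_3\nabla\tilde u$ are bounded
uniformly in $N$. In the second term, the large factor
$\partial_3\nabla\tilde u$ multiplies $\phi_3$ and is compensated by
(\ref{poinc}). Both terms are thus bounded by $C\|\phi\|_\alpha^2$, and
Gronwall's inequality gives the following.

\begin{lemma}\label{visc}
Given a planar flow of type $(+1,1)$, the solution of (\ref{lans}) with
$\nu=\kappa/N^2$ and datum $\tilde u(0)$ satisfies
\[
\sup_{[0,T]}\|u-\tilde u\|_\alpha^2
+\nu\int_0^T\|\nabla(u-\tilde u)\|_\alpha^2\,dt\le CN^{-2}.
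\]
As $N\to\infty$, $\frac12\|w\|_\alpha^2\to\int W$ uniformly in $t$, and
$\varepsilon\to2\kappa\int W$ in $L^1(0,T)$.
\end{lemma}

The two limits follow from the estimate, (\ref{A}) and (\ref{w}). These
data do not converge strongly, since the wave starts with energy
$\int W(0)$. We shall drive $\int W(0)$ and $\int W(T)$ to zero while
keeping $\int W$ almost unchanged in $L^1(0,T)$.

\subsection*{Lagrangian form of the planar equations}

Let $\tau(G)=G^2+GG^T-G^TG$, as in Holm (2002). Commuting $L$ with
$U\cdot\nabla$ turns (\ref{planar}) into a Stokes problem for the
acceleration $a=\ddot X\circ X^{-1}$,
\begin{equation}\label{stokes}
a-\alpha^2\Delta a+\nabla\pi=\dv\big(S\circ X^{-1}-\alpha^2\tau(\nabla U)\big),
\qquad \dv a=-2\det\nabla U .
\end{equation}
By the Piola identity, with $\cof F=(\det F)F^{-T}$, its Lagrangian form is
\begin{equation}\label{lag}
\begin{gathered}
(\det F)\ddot X=\dv(\Sigma\cof F),\qquad \ddot F:\cof F+2\det\dot F=0,\\
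\Sigma=\alpha^2\big(\ddot FF^{-1}-\tau(G)\big)+S-\Pi I .
\end{gathered}
\end{equation}
We use (\ref{lag}) for all $X$ with $\det F>0$. Such maps are
diffeomorphisms, since they have degree one. The second equation says that
$\partial_t^2\det F=0$. Thus, if $\det F=1$ and $\partial_t\det F=0$ at one
time, area is preserved at all times, whatever $S$ may be.

Let $\cA$ be the algebra $W^{1,8}(\TT^2)$. Measure $Z=(X-x,\dot X)$ in
$W^{2,8}$, and write $\|\cdot\|$ for either norm. In speaking of bounded
sets of $Z$, we include a positive lower bound on $\det F$.

System (\ref{lag}) is linear in $(\ddot X,\Pi)$, with an operator
$\mathcal{L}_X$ whose coefficients are smooth functions of $F$. Composition
with $X^{-1}$ carries $\mathcal{L}_X$ to the constant coefficient operator
in (\ref{stokes}). By the $L^p$ multiplier theorem,
\begin{equation}\label{iso}
\mathcal{L}_X:\ W^{k+1,8}\times(W^{k,8}/\mathbb{R})\to
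W^{k-1,8}\times\Big\{g\in W^{k,8}:\int g=0\Big\}
\end{equation}
is therefore an isomorphism for $k=0,1$, with inverse uniformly bounded on
bounded sets of $Z$. When $k=0$ and $\det F=1$, the bound depends only on
$\sup|F|$. The term $\det\dot F$ has mean zero, as required.

Taking $k=1$, we can write (\ref{lag}) as
\begin{equation}\label{ode}
\ddot X=\Gamma(Z,S).
\end{equation}
The map $\Gamma$ takes values in $W^{2,8}$. It is smooth, with derivatives
bounded on bounded sets, because inversion of operators is smooth. It is
affine in $S\in\cA$, and unchanged when a scalar field times $I$ is added
to $S$.

Planar flows thus solve an ordinary differential equation in a Banach
space. Smooth data and coefficients give smooth solutions on the whole
interval of existence. Indeed, the equation commutes with translations of
$x$, the translates of smooth data form a smooth family in the Banach
space, and the solution depends smoothly on the data. The same argument
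applies to the enlarged systems below.

\subsection*{The equations governing a laminate}

Let $\theta\in\TT$ be a fast variable, with mean $\av{\cdot}$. Superpose on
an area-preserving motion $X$ a shear $d(t,x,\theta)$ with $\av d=0$, by
setting
\[
F^\sharp=F(I+d\,e_1\otimes e_2).
\]
The columns of $F^\sharp$ are $b$ and $c=F_2+d\,b$. For a coefficient
$\mu^\sharp(x,\theta)\ge0$, the energy and stress of type $(-s,2)$ are
\[
W^\sharp=\tfrac12\mu^\sharp e^{-2\kappa t}|c|^{-2s},\qquad
S^\sharp=-s\mu^\sharp e^{-2\kappa t}|c|^{-2s-2}c\otimes c .
\]
With $H=\dot d\,b\otimes n$, direct differentiation gives
\[
\dot F^\sharp(F^\sharp)^{-1}=G+H,\qquad
\ddot F^\sharp(F^\sharp)^{-1}=\ddot FF^{-1}+\ddot d\,b\otimes n+2GH .
\]
The total stress in (\ref{lag}), formed from $F^\sharp$, is then
\begin{align*}
\Sigma^\sharp={}&\alpha^2\big(\ddot FF^{-1}-\tau(G)\big)
+S^\sharp-\Pi^\sharp I-\alpha^2\dot d^2|b|^2(b\otimes b-n\otimes n)\\
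&+\alpha^2\big(\ddot d\,b\otimes n+GH-HG-GH^T-HG^T+G^TH+H^TG\big).
\end{align*}
Put $\gamma=b\cdot Gb/|b|^2=-n\cdot Gn/|b|^2$. Contracting the second line
with $b$ on the left and $n$ on the right gives
$\alpha^2|b|^4(\ddot d+4\gamma\dot d)=\alpha^2\partial_t(|b|^4\dot d)$. We
impose the {\it laminate equations}
\begin{equation}\label{lam}
\ddot X=\Gamma\big(Z,\av{S^\sharp}-2\alpha^2\av{\dot d^2}|b|^2b\otimes b\big),
\qquad
\alpha^2\partial_t(|b|^4\dot d)=\av{b\cdot S^\sharp n}-b\cdot S^\sharp n .
\end{equation}
The second equation makes $b\cdot\Sigma^\sharp n$ independent of $\theta$.
Choose the oscillating part of $\Pi^\sharp$ so that the same holds for
$n\cdot\Sigma^\sharp n$, and hence for the vector $\Sigma^\sharp n$. By the
first equation, $\av{\Pi^\sharp}$ can be chosen so that
$\ddot X=\dv(\av{\Sigma^\sharp}\cof F)$. Now
$\cof F^\sharp=\cof F-d\,n\otimes e_1$ has second column $n$, and
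$\av d=0$. So $\mathcal{P}=\Sigma^\sharp\cof F^\sharp$ satisfies
\begin{equation}\label{piola}
\partial_\theta(\mathcal{P}e_2)=0,\qquad \ddot X=\dv\av{\mathcal{P}} .
\end{equation}
We next show that solutions of (\ref{lam}) are limits of exact planar
flows.

\medskip
\noindent{\bf An approximate solution.} Suppose first that the solution of
(\ref{lam}) is smooth in $(t,x,\theta)$ and that $\mu^\sharp$ is smooth and
positive. Let $\partial_\theta^2\chi=d$. For each $t$, let $\Psi$ be the
time-one map of the divergence-free field
$(\partial_2,-\partial_1)[N^{-2}\chi(t,x,Nx_2)]$. In the variables
$(x_1,x_2,\theta)$, with $\theta=Nx_2$, this field is
\[
\big(N^{-1}\chi_\theta+N^{-2}\chi_{x_2},\ -N^{-2}\chi_{x_1},\
-N^{-1}\chi_{x_1}\big).
\]
Taylor expansion in $1/N$ shows that the area-preserving map $Y=X\circ\Psi$
has the form
\[
Y=X+N^{-1}\chi_\theta(t,x,Nx_2)\,b+N^{-2}Y_2(t,x,Nx_2,1/N),
\]
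with $Y_2$ smooth. Evaluate all functions of $\theta$ at $\theta=Nx_2$.
Then $Y-X$ and $\nabla Y-F^\sharp$ are uniformly $O(1/N)$, together with
two time derivatives. Also $\nabla^2Y$ and $\nabla^2\dot Y$ are $O(N)$.

Insert $Y$, $\Pi^\sharp$ and $\mu^\sharp$ into (\ref{lag}), with the stress
of type $(-s,2)$. The second equation holds exactly. The residual in the
first is $-\dv(\mathcal{P}-\av{\mathcal{P}})$, plus terms of order $1/N$ in
$W^{-1,8}$. By (\ref{piola}), only the first column of
$\mathcal{P}-\av{\mathcal{P}}$ is nonzero. Its divergence therefore has the
form $g(t,x,Nx_2)$ with $g$ smooth and $\av g=0$. One integration by parts
shows that this too is $O(1/N)$ in $W^{-1,8}$.

\medskip
\noindent{\bf Stability.} Let $X^N$ be the planar flow of type $(-s,2)$
with coefficient $\mu^\sharp(x,Nx_2)$ and data $(Y,\dot Y)$ at $t=0$, on
its maximal interval. Consider the times up to which
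\begin{equation}\label{boot}
\sup_x\big(|F^N-\nabla Y|+|\dot F^N-\nabla\dot Y|\big)\le1 .
\end{equation}
Constants in this paragraph are independent of $N$. Subtract the equations
for $X^N$ and $Y$, keeping
$\mathcal{L}_{X^N}(\ddot X^N-\ddot Y,\Pi^N-\Pi^\sharp)$ on the left. Apart
from the residual, the right side consists of the differences in
(\ref{boot}) times bounded factors, under a divergence in the first
equation. Here we use that $\nabla\ddot Y$, $\Pi^\sharp$ and $\mu^\sharp$
are bounded. By (\ref{iso}) with $k=0$,
\[
\|\ddot X^N-\ddot Y\|_{W^{1,8}}\le
C\big(\|X^N-Y\|_{W^{1,8}}+\|\dot X^N-\dot Y\|_{W^{1,8}}+N^{-1}\big).
\]
So $X^N-Y$ and $\dot X^N-\dot Y$ are $O(1/N)$ in $W^{1,8}$.

Next, differentiate $\dot F^N=G^NF^N$ and
$\dot G^N=\nabla a^N\circ X^N-(G^N)^2$ with respect to $x$. Equation
(\ref{stokes}) gives
\[
\|\nabla^2a^N\|_{L^8}\le
C\big(\|\nabla F^N\|_{L^8}+\|\nabla G^N\|_{L^8}+N\big).
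\]
By Gronwall's inequality, $\nabla F^N$ and $\nabla G^N$ are $O(N)$ in
$L^8$, and hence so is $\nabla\dot F^N$. The inequality
$\|g\|_{L^\infty}\le C\|g\|_{L^8}^{3/4}\|g\|_{W^{1,8}}^{1/4}$ now bounds
the left side of (\ref{boot}) by $CN^{-1/2}$. For large $N$, it follows
that $X^N$ exists and satisfies these bounds on all of $[0,T]$.

In particular, $U^N-U$, $\nabla(U^N-U)\circ X^N-H$ and $W^N-W^\sharp$ tend
to zero uniformly. Note that $|H|^2=\dot d^2|b|^4$. Since $\nabla U^N$ is
bounded, $U^N\to U$ in $C^\vartheta$ for every $\vartheta<1$.

\medskip
\noindent{\bf Step profiles.} Now let $\mu^\sharp\ge0$ and $d$ be smooth in
$(t,x)$ and constant in $\theta$ on each of two fixed complementary
intervals. Mollify $\mu^\sharp$, $d(0)$ and $\dot d(0)$ in $\theta$, add a
small positive constant to $\mu^\sharp$, and keep $Z(0)$. The new data are
bounded in $L^\infty_\theta\cA$ and converge to the old data in
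$L^1_\theta\cA$.

Solve (\ref{lam}) with $d,\dot d\in L^\infty_\theta\cA$. While $Z$ stays
within unit distance of the original solution, we have
$|b\cdot S^\sharp n|\le C(1+|d|)$ for both signs of $s$, because
$c\cdot n=1$ and $|c|\ge1/|b|$. The second equation of (\ref{lam}) then
bounds $d$ and $\dot d$ uniformly. Its $x$-derivative, which is linear in
$\nabla d$ and $\nabla\dot d$, bounds them in $L^\infty_\theta\cA$. On such
bounded sets, (\ref{lam}) is Lipschitz in $Z$ and in
$(d,\dot d,\mu^\sharp)\in L^1_\theta\cA$. By Gronwall's inequality, the
smoothed solutions exist on $[0,T]$ and converge in these norms, uniformly
in $t$. Applying the preceding paragraphs to them proves the following.

\begin{lemma}\label{homog}
Let $(X,d)$ be an area-preserving solution of (\ref{lam}) on $[0,T]$ with a
step profile as above, and let $0<\vartheta<1$. There are planar flows of
type $(-s,2)$, with velocity $U'$ and stored energy $W'$, for which
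\[
\|U'-U\|_{C^\vartheta},\quad
\|U'-U\|_\alpha^2-\alpha^2\!\int|b|^4\av{\dot d^2},\quad
\int W'-\int\av{W^\sharp},\quad
\int\sqrt{W'}-\int\av{\sqrt{W^\sharp}}
\]
are all arbitrarily close to zero, uniformly on $[0,T]$.
\end{lemma}

\subsection*{The equations governing thin layers}

Fix a planar flow $(\bar X,\mu)$ of type $(s,1)$. Bars will denote
quantities evaluated on it, and constants may depend on it. We imitate this
flow by a laminate whose stored energy lies in thin layers.

On a $\theta$-interval of relative length $m$, take $\mu^\sharp=\mu/m$ and
$d=D(t,x)$. On its complement, take $\mu^\sharp=0$ and $d=-mD/(1-m)$. Put
\begin{gather*}
\lambda^2=\frac{\alpha^2m}{1-m},\qquad
\xi=b\cdot(F_2+Db),\qquad \eta=\lambda|b|^2\dot D,\qquad y=(\xi,\eta),\\
\omega=\sqrt\mu\,e^{-\kappa t}|b|^s,\qquad
\beta=b\cdot(G+G^T)n/|b|^2 .
\end{gather*}
Thus $\bar\omega^2=2\bar W$. In the layers $c=(\xi b+n)/|b|^2$, so
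\begin{equation}\label{means}
\begin{gathered}
\av{W^\sharp}=\frac{\omega^2}{2(1+\xi^2)^s},\qquad
\av{\sqrt{W^\sharp}}=\sqrt{m\av{W^\sharp}},\qquad
\alpha^2|b|^4\av{\dot d^2}=\eta^2,\\
\av{S^\sharp}=-\frac{s\omega^2}{|b|^2(1+\xi^2)^{s+1}}\,
(\xi b+n)\otimes(\xi b+n).
\end{gathered}
\end{equation}
At $\xi=0$ the last expression equals $S-s\omega^2I$, where
$S=s\omega^2b\otimes b/|b|^2$ is the stress of type $(s,1)$. Equations
(\ref{lam}) become
\begin{equation}\label{fast}
\ddot X=\Gamma(Z,S+R),\qquad
\dot\xi=\frac\eta\lambda+2\gamma\xi+\beta,\qquad
\dot\eta=\frac{s\omega^2\xi}{\lambda(1+\xi^2)^{s+1}}-2\gamma\eta .
\end{equation}
Here $R=\av{S^\sharp}-S+s\omega^2I-2\eta^2b\otimes b/|b|^2$ is a smooth
function of $(t,x,F,y)$ that {\it vanishes at $y=0$}.

We let $\lambda\to0$. The point $\xi=0$ is the minimum of $\av{W^\sharp}$
if $s=-1$, and its maximum if $s=+1$. In the first case the layers will
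stay near the minimum. In the second they will climb to the maximum just
after $t=0$ and leave it just before $t=T$.

\medskip
\noindent{\bf The case $s=-1$.} We work while
$\|Z-\bar Z\|+\|y\|\le1$, and measure remainders in $\cA$. Let $h(t,Z)$ be
the value of $\dot\beta+2\gamma\beta$ computed from (\ref{fast}) with
$R=0$. Then $h$ is smooth, its total time derivative is bounded, and
$\dot\beta+2\gamma\beta=h+O(\|y\|)$. The variables
$\tilde\xi=\xi-\lambda^2h/\omega^2$ and $\tilde\eta=\eta+\lambda\beta$ obey
\[
\partial_t\tilde\xi=\tilde\eta/\lambda+2\gamma\tilde\xi+O(\lambda^2),\qquad
\partial_t\tilde\eta=-\omega^2\tilde\xi/\lambda-2\gamma\tilde\eta
+O(\lambda\|y\|).
\]
For $z=\omega\tilde\xi+i\tilde\eta$, this reads
\[
\dot z=-\frac{i\omega}{\lambda}z
+\Big(\frac{\dot\omega}{\omega}+2\gamma\Big)\mathrm{Re}\,z
-2i\gamma\,\mathrm{Im}\,z+O(\lambda^2+\lambda\|z\|).
\]
Choose the smooth data $Z(0)=\bar Z(0)$ and $z(0)=0$. The first term on the
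right does not change $|z|$. It affects $|\nabla z|$ only through
$\lambda^{-1}z\nabla\omega$. Hence
$M=\lambda^{-1}\|z\|_{L^\infty}+\|\nabla z\|_{L^8}$ satisfies
$M(t)\le C\int_0^t(M+\lambda)\,dt'$. It follows that $M\le C\lambda$, so
$\|y\|\le C\lambda$. The first equation of (\ref{fast}) then gives
$\|Z-\bar Z\|\le C\lambda$. For small $\lambda$, these bounds continue the
solution to $[0,T]$.

\medskip
\noindent{\bf The case $s=+1$: the middle interval.} We shall choose a
small $\sigma>0$, then a large $\Lambda$, and finally a small $\lambda$.
Put $t_0=\lambda\Lambda\le T/4$ and $t_1=T-t_0$. The variables
$z_\pm=\bar\omega\xi\pm\eta$ satisfy
$\lambda\dot z_\pm=\pm\bar\omega z_\pm+g_\pm$, where
\[
g_\pm=\pm\Big(\frac{\omega^2}{(1+\xi^2)^2}-\bar\omega^2\Big)\xi
+\lambda\big((\partial_t\bar\omega+2\gamma\bar\omega)\xi
+\bar\omega\beta\mp2\gamma\eta\big).
\]
We prescribe $Z(t_0)=\bar Z(t_0)$ and $z_-(t_0)=z_+(t_1)=\sigma$, and use
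the Lyapunov--Perron method. With
$\mathcal{E}(t,t')=\exp(-\lambda^{-1}|\int_{t'}^t\bar\omega\,dt''|)$, the
equations for $z_\pm$ become
\begin{equation}\label{LP}
\begin{aligned}
z_-(t)&=\sigma\mathcal{E}(t,t_0)
+\frac1\lambda\int_{t_0}^t\mathcal{E}(t,t')g_-(t')\,dt',\\
z_+(t)&=\sigma\mathcal{E}(t,t_1)
-\frac1\lambda\int_t^{t_1}\mathcal{E}(t,t')g_+(t')\,dt' .
\end{aligned}
\end{equation}
Since $\bar\omega$ is smooth and positive,
$\|\mathcal{E}(t,t')\|\le Ce^{-|t-t'|/(C\lambda)}$. For
$z=(z_+,z_-)\in C([t_0,t_1];\cA^2)$, use the norm
\[
\|z\|_*=\sup_t\|z\|+\lambda^{-1/2}\int_{t_0}^{t_1}\|z\|\,dt .
\]
The integral operators in (\ref{LP}) are bounded in this norm, and the free
terms have norm at most $K\sigma/2$. Here $K$ and the other constants of
this paragraph are independent of $\sigma$, $\Lambda$ and $\lambda$.

For $z$ in the ball $\|z\|_*\le K\sigma\le1$, let $Z[z]$ solve the first
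equation of (\ref{fast}). We have $\int\|z\|\,dt\le\lambda^{1/2}$, and $R$
vanishes at $y=0$. By Gronwall's inequality, $Z[z]$ exists on $[t_0,t_1]$
for small $\lambda$, with $Z[0]=\bar Z$ and
\[
\sup_t\|Z[z]-Z[z']\|\le C\lambda^{1/2}\|z-z'\|_* .
\]
At each time, the formula for $g=(g_+,g_-)$ gives
\[
\|g[z]-g[z']\|\le C(\sigma^2+\lambda^{1/2})\|z-z'\|
+C(\|z\|+\lambda)\|Z[z]-Z[z']\| .
\]
Consequently,
\[
\|g[0]\|_*\le C\lambda^{1/2},\qquad
\|g[z]-g[z']\|_*\le C(\sigma^2+\lambda^{1/2})\|z-z'\|_* .
\]
For small $\sigma$ and then small $\lambda$, (\ref{LP}) is a contraction of
the ball. Its fixed point satisfies
$|z_+(t_0)|+|z_-(t_1)|\le C(\sigma^3+\lambda^{1/2})\le\sigma/2$. So, at
every $x$,
\begin{equation}\label{signs}
\xi(t_0)>0,\quad \eta(t_0)\le-\sigma/4,\qquad
\xi(t_1)>0,\quad \eta(t_1)\ge\sigma/4 .
\end{equation}
On $[t_0,t_1]$ we also have $\|y\|\le C\sigma$ and
$\sup\|Z-\bar Z\|+\int\|y\|\,dt\le C\lambda^{1/2}$.

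\medskip
\noindent{\bf The case $s=+1$: the end intervals.} Continue the solution
backward from $t_0$ in the variable $\rho=(t_0-t)/\lambda\in[0,\Lambda]$.
On bounded sets, $dZ/d\rho=O(\lambda)$. For fixed $\Lambda$, the equations
for $y$ thus differ by $O(\lambda^{1/2})$ in $\cA$ from
\begin{equation}\label{frozen}
\frac{d\xi}{d\rho}=-\eta,\qquad
\frac{d\eta}{d\rho}=-\frac{\omega_0^2\,\xi}{(1+\xi^2)^2},\qquad
\omega_0=\bar\omega(0,x).
\end{equation}
This system is globally Lipschitz in $y$. Its solution from $y(t_0)$ is
bounded in $\cA$ on $[0,\Lambda]$, independently of $\lambda$. By
Gronwall's inequality, the solution of (\ref{fast}) extends to $t=0$ and
stays within $C_\Lambda\lambda^{1/2}$ of it.

For (\ref{frozen}), the signs in (\ref{signs}) persist and $-\eta$
increases. Hence $\xi\ge\sigma\Lambda/4$ at $\rho=\Lambda$. The quantity
$\eta^2+\omega_0^2/(1+\xi^2)$ is conserved, so
$\eta^2\le\omega_0^2+C\sigma^2$. The same argument runs forward from $t_1$
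to $T$. Choosing $\sigma$, $\Lambda$ and $\lambda$ in the stated order
makes $C\sigma^2$, $(\sigma\Lambda)^{-1}$ and $C_\Lambda\lambda^{1/2}$ as
small as we wish.

Finally, with $\lambda$ fixed, approximate $y(t_0)$ in $\cA$ by smooth
functions. Since $Z(t_0)$ is already smooth, this yields a smooth solution
arbitrarily close to the one just found. We summarize both cases.

\begin{lemma}\label{thin}
Let $(\bar X,\mu)$ be a planar flow of type $(s,1)$, and let $\delta>0$.
For all sufficiently small $\lambda$, system (\ref{fast}) has a smooth
area-preserving solution on $[0,T]$ with $\sup_t\|Z-\bar Z\|<\delta$ and
the following properties. If $s=-1$, then $\sup_t\|y\|<\delta$. If $s=+1$,
then $\int_0^T\|y\|\,dt<\delta$, and
\[
\frac{\omega^2}{1+\xi^2}<\delta,\qquad \eta^2<2\bar W+\delta
\qquad\hbox{for all $x$, at $t=0$ and $t=T$.}
\]
\end{lemma}

\subsection*{Removing the initial wave energy}

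Start with a planar flow of type $(+1,1)$. Apply Lemma \ref{thin} with
$s=+1$, and then Lemma \ref{homog}. The result has type $(-1,2)$. Recall
that closeness of $Z$ to $\bar Z$ implies closeness of the velocities in
$C^1$. By (\ref{means}), and up to arbitrarily small errors, the new total
stored energy equals the old one in $L^1(0,T)$ and vanishes at $t=0$ and
$t=T$. At those two times, the squared energy norm of the change in
velocity is at most $2\int W$, again up to a small error.

Exchange the two coordinates, in both the labels and the positions, so that
the type becomes $(-1,1)$. Apply Lemma \ref{thin} with $s=-1$ and Lemma
\ref{homog}, and exchange the coordinates back. This restores the type
$(+1,1)$. By (\ref{means}), this second step changes the total stored
energy, and the velocity in $H^1$, arbitrarily little, uniformly in time.
It also makes $\int\sqrt W$ arbitrarily small, because $m\to0$ with
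$\lambda$. Both steps change the velocity arbitrarily little in
$C^\vartheta$. This gives the inductive step.

\begin{proposition}\label{step}
Let a planar flow of type $(+1,1)$ have velocity $U$ and stored energy $W$.
For any $\delta>0$ and $0<\vartheta<1$, there is another of the same type,
with velocity $U'$ and stored energy $W'$, such that
\begin{gather*}
\int W'\le\delta,\qquad \|U'-U\|_\alpha^2\le2\int W+\delta
\qquad\hbox{at $t=0$ and $t=T$,}\\
\int_0^T\Big|\int W'-\int W\Big|\,dt\le\delta,\qquad
\sup_t\int\sqrt{W'}\le\delta,\qquad
\sup_t\|U'-U\|_{C^\vartheta}\le\delta .
\end{gather*}
\end{proposition}

Begin the iteration with the fluid at rest, $X_0=x$ and $\mu_0=2$. Its
stress is uniform in space, so this is a planar flow of type $(+1,1)$, with
$U_0=0$ and $W_0=e^{-2\kappa t}$. Pass from flow $q$ to flow $q+1$ by
Proposition \ref{step}, with tolerance $4^{-q}\delta$ and exponent
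$\vartheta_q=1-2^{-q-1}$. At $t=0$ and $t=T$,
\[
\|U_1\|_\alpha\le\sqrt{2+\delta},\qquad
\|U_{q+1}-U_q\|_\alpha\le3\cdot2^{-q}\sqrt\delta\quad(q\ge1),\qquad
\int W_q\to0 .
\]
Thus $U_q(0)$ and $U_q(T)$ converge in $H^1$, and also in every
$C^\vartheta$ with $\vartheta<1$. The functions $\int W_q$ converge in
$L^1(0,T)$ to a limit $e_\infty$ with
$\|e_\infty-e^{-2\kappa t}\|_{L^1}\le4\delta/3$.

Apply Lemma \ref{visc} to flow $q$, and call the solution $u^q$. Choose
$N=N_q\ge q$ so large that all errors in that lemma are below $1/q$.
Require the same bound for $\|w(0)\|_{C^{\vartheta_q}}$ and for
$\sup|\partial_3w+(A,0)\sin Nx_3|$. Then $\nu_q=\kappa/N_q^2\to0$. The wave
energies at $t=0$ and $t=T$ tend to zero, so $u^q(0)$ and $u^q(T)$ converge
in $H^1$. The data also converge in each $C^\vartheta$. The dissipation
rates converge in $L^1(0,T)$ to $2\kappa e_\infty$, and
\[
\lim E^q(0)\le\tfrac12\big(\sqrt{2+\delta}+3\sqrt\delta\big)^2,\qquad
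\lim\int_0^T\varepsilon^q\,dt\ge1-e^{-2\kappa T}-\tfrac83\kappa\delta .
\]
Both right sides are as close to $1$ as we wish, if we take $\kappa$ large
and then $\delta$ small. The first limit is at least the second, by the
energy identity.

Finally, $\alpha|A|=2\sqrt{W_q}$ and $\sup_t\int\sqrt{W_q}\to0$. Hence
$\partial_3u^q\to0$ in $L^1((0,T)\times\TT^3)$, whereas
\[
\alpha^2\int_0^T\!\!\int|\partial_3u^q|^2\,dt\to2\int_0^Te_\infty\,dt>0 .
\]
By H\"older's inequality, its $L^p$ norms diverge for every $p>2$. This
completes the proof of our main result.

\begin{theorem}[Anomalous dissipation for the LANS$-\alpha$ model]
\label{main}
Let $\alpha>0$, $T>0$ and $0<\delta_0<1$. There are viscosities
$\nu_q\to0$ and smooth solutions $u^q$ of the unforced equations
(\ref{lans}) on $\TT^3$ with the following properties.
\begin{enumerate}
\item[(i)] The data $u^q(0)$ converge strongly in $H^1$ and in
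$C^\vartheta$ for every $\vartheta<1$, to a field of energy $E_0>0$. The
states $u^q(T)$ also converge strongly in $H^1$.
\item[(ii)] The dissipation rates converge in $L^1(0,T)$, and
\[
\lim_{q\to\infty}\nu_q\int_0^T\!\!\int
\big(|\nabla u^q|^2+\alpha^2|\Delta u^q|^2\big)\,dt\ \ge\ (1-\delta_0)E_0 .
\]
\item[(iii)] The moments $\int_0^T\!\int|\nabla u^q|^p\,dt$ are bounded for
$p=2$ and tend to infinity for every $p>2$.
\end{enumerate}
\end{theorem}

Translations are uniformly continuous on a convergent sequence in $H^1$. By
(i), the first error term in Theorem \ref{KH} therefore tends to zero with
$r$, uniformly in $q$. The exact law follows.

\begin{corollary}[The $-2/15$ law with positive dissipation]\label{law}
For the solutions of Theorem \ref{main}, let
$\overline\varepsilon=\lim T^{-1}\int_0^T\varepsilon^q\,dt$. Then
$\overline\varepsilon>0$. Whenever $r_q\to0$ and
$r_q/\sqrt{\nu_q}\to\infty$,
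\begin{equation}\label{215}
\lim_{q\to\infty}\frac1T\int_0^T\Theta^q(r_q,t)\,dt
=-\frac2{15}\,\overline\varepsilon .
\end{equation}
\end{corollary}

\noindent{\bf Remark.} The dissipation is a nonlinear effect. If the term
$B$ is dropped from (\ref{lans}), the same data lose no energy in the
limit, because the heat semigroup is strongly continuous on $H^1$.

\subsection*{Comparisons with the isotropic and inviscid theories}

The setting of Holm (2002) is recovered by randomizing. Let
$\mathcal{O}\in O(3)$ and $x_0\in\TT^3$ be independent and uniformly
distributed. Then $\mathcal{O}u^q(\mathcal{O}^Tx+x_0,t)$ is a homogeneous
isotropic random solution of the unforced model in $\mathbb{R}^3$. Its
ensemble averages are the averages over position and direction used above.
Thus (\ref{215}) holds for these ensembles, with the inertial range and the
positivity of $\overline\varepsilon$ both proved.

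The solutions of Beekie \& Novack (2023) solve the inviscid equations and
are not obtained as limits of viscous flows. Each $u^q$ is the unique
solution of a viscous initial value problem, and it loses energy only
through viscosity. In contrast with the NS examples cited above, no force
is applied.

\section{Conclusions}

\noindent{\bf Main results.}
\begin{description}
\item$\bullet\quad$ Theorem \ref{main} proves anomalous dissipation for the
unforced LANS$-\alpha$ model at fixed $\alpha$, from strongly convergent
data. To our knowledge, no such result was previously available for this
model, with or without forcing.
\item$\bullet\quad$ Theorem \ref{KH} gives the $-2/15$ law for a single
solution, with an explicit error. Corollary \ref{law} shows that the law is
attained with a nonzero energy flux.
\item$\bullet\quad$ Alpha-filtering does not by itself prevent
intermittency below the scale $\alpha$. In these solutions, the flatness of
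the velocity gradient diverges as $\nu\to0$.
\end{description}

\noindent{\bf Scope.} The solutions are specially constructed, and the
theorem makes no assertion about typical data. The data depend on $q$, and
their limit is not claimed to be smooth. The law (\ref{215}) concerns the
average over $[0,T]$. At intermediate times the short wave stores energy at
the viscous scale, so flux and dissipation need not balance instant by
instant. The proof uses $\alpha>0$ in an essential way and says nothing
about NS.

\medskip
\noindent{\bf Future directions.}
\begin{description}
\item(1) Can a single $H^1$ datum serve for the whole sequence of
viscosities? Our iteration would have to be carried out around flows that
are no longer planar.
\item(2) Can the dissipation persist while $u^q$ converges strongly in
$L^2(0,T;H^1)$? The $-2/15$ law would then hold, along a subsequence, on
almost every time interval.
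\end{description}

\section*{References}

\begin{description}

\item {\it A sufficient condition for the Kolmogorov 4/5 law for stationary
martingale solutions to the 3D Navier-Stokes equations},\\
J. Bedrossian, M. Coti Zelati, S. Punshon-Smith \& F. Weber,
{\it Commun. Math. Phys.} {\bf 367} (2019) 1045-1075.

\item {\it Non-conservative solutions of the Euler-$\alpha$ equations},\\
R. Beekie \& M. Novack, {\it J. Math. Fluid Mech.} {\bf 25} (2023),
arXiv:2111.01027.

\item {\it Onsager's conjecture for subgrid scale $\alpha$-models of
turbulence},\\
D. W. Boutros \& E. S. Titi, {\it Physica D} {\bf 443} (2023),
arXiv:2207.03416.

\item {\it Anomalous dissipation for the forced 3D Navier-Stokes
equations},\\
E. Bru\`e \& C. De Lellis, {\it Commun. Math. Phys.} {\bf 400} (2023)
1507-1533.

\item {\it Dissipation anomaly and anomalous dissipation in incompressible
fluid flows},\\
A. Cheskidov, arXiv:2311.04182 (2023).

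\item {\it Anomalous dissipation at Onsager-critical regularity},\\
A. Cheskidov \& Q. Peng, arXiv:2512.24568 (2025).

\item {\it A new approach to counterexamples to $L^1$ estimates: Korn's
inequality, geometric rigidity, and regularity for gradients of separately
convex functions},\\
S. Conti, D. Faraco \& F. Maggi, {\it Arch. Rat. Mech. Anal.} {\bf 175}
(2005) 287-300.

\item {\it Inertial energy dissipation for weak solutions of incompressible
Euler and Navier-Stokes equations},\\
J. Duchon \& R. Robert, {\it Nonlinearity} {\bf 13} (2000) 249-255.

\item {\it Groups of diffeomorphisms and the motion of an incompressible
fluid},\\
D. G. Ebin \& J. E. Marsden, {\it Ann. of Math.} {\bf 92} (1970) 102-163.

\item {\it Local 4/5-law and energy dissipation anomaly in turbulence},\\
G. L. Eyink, {\it Nonlinearity} {\bf 16} (2003) 137-145.

\item {\it Mean effects of turbulence on elliptic instability in fluids},\\
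B. R. Fabijonas \& D. D. Holm, {\it Phys. Rev. Lett.} {\bf 90} (2003)
124501.

\item {\it Multi-frequency Craik-Criminale solutions of the Navier-Stokes
equations},\\
B. R. Fabijonas \& D. D. Holm, {\it J. Fluid Mech.} {\bf 506} (2004)
207-215.

\item {\it The three dimensional viscous Camassa-Holm equations, and their
relation to the Navier-Stokes equations and turbulence theory},\\
C. Foias, D. D. Holm \& E. S. Titi, {\it J. Dyn. Diff. Eqns.} {\bf 14}
(2002) 1-35.

\item {\it Kolmogorov 4/5 law for the forced 3D Navier-Stokes equations},\\
M. Hofmanov\'a, U. Pappalettera, R. Zhu \& X. Zhu, arXiv:2304.14470 (2023).

\item {\it K\'arm\'an--Howarth theorem for the Lagrangian averaged
Navier-Stokes alpha model},\\
D. D. Holm, {\it J. Fluid Mech.} {\bf 467} (2002) 205-214,
arXiv:nlin/0105042.

\item {\it On the statistical theory of isotropic turbulence},\\
T. von K\'arm\'an \& L. Howarth, {\it Proc. Roy. Soc. London A} {\bf 164}
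(1938) 192-215.

\item {\it Dissipation of energy in locally isotropic turbulence},\\
A. N. Kolmogorov, {\it Dokl. Akad. Nauk SSSR} {\bf 32} (1941) 16-18.

\item {\it Global well-posedness for the Lagrangian averaged Navier-Stokes
(LANS$-\alpha$) equations on bounded domains},\\
J. E. Marsden \& S. Shkoller, {\it Phil. Trans. Roy. Soc. London A}
{\bf 359} (2001) 1449-1468.

\item {\it A note on third-order structure functions in turbulence},\\
Q. Nie \& S. Tanveer, {\it Proc. Roy. Soc. London A} {\bf 455} (1999)
1615-1635.

\item {\it Scaling laws and exact results in turbulence},\\
M. Novack, arXiv:2310.01375 (2023).

\item {\it The stability or instability of the steady motions of a perfect
liquid and of a viscous liquid},\\
W. M'F. Orr, {\it Proc. Roy. Irish Acad. A} {\bf 27} (1907) 9-138.

\item {\it Inertial range scaling, K\'arm\'an-Howarth theorem and
intermittency for forced and decaying Lagrangian averaged MHD in 2D},\\
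J. Pietarila Graham, D. D. Holm, P. D. Mininni \& A. Pouquet,
{\it Phys. Fluids} {\bf 18} (2006) 045106.

\item {\it Highly turbulent solutions of LANS$-\alpha$ and their LES
potential},\\
J. Pietarila Graham, D. D. Holm, P. D. Mininni \& A. Pouquet,
{\it Phys. Rev. E} {\bf 76} (2007) 056310.

\item {\it Three regularization models of the Navier-Stokes equations},\\
J. Pietarila Graham, D. D. Holm, P. D. Mininni \& A. Pouquet,
{\it Phys. Fluids} {\bf 20} (2008) 035107.

\item {\it Geometry and curvature of diffeomorphism groups with $H^1$
metric and mean hydrodynamics},\\
S. Shkoller, {\it J. Funct. Anal.} {\bf 160} (1998) 337-365.

\item {\it Yaglom's law and conserved quantity dissipation in
turbulence},\\
Y. Wang, W. Wei \& Y. Ye, arXiv:2301.10917 (2023).

\end{description}

\end{document}
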